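# A short proof of the H.-Q. Li gradient inequality, of every order, on every Carnot group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $|\nabla^kP_tf|\le C_k\,P_t|\nabla^kf|$ for the heat semigroup of every Carnot group. This contains the main theorems of Mao and Zhang, without either of their hypotheses. The only estimates quoted are the classical, non-sharp Gaussian bounds. The proof writes the heat kernel as a long convolution and changes the duration of at most three factors.

## 1. Introduction

Let $G$ be a Carnot group with identity $e$, dilations $\delta_\lambda$ and homogeneous dimension $Q$. Let $X_1,\dots,X_q$ be left-invariant vector fields forming a basis of the first layer, and let $|g|$ be the Carnot–Carathéodory distance from $e$ to $g$. Put $\Delta=\sum_jX_j^2$ and $P_t=e^{t\Delta}$, and let $p_t$ be the heat kernel. For a word $I=(i_1,\dots,i_k)$ of length $|I|=k$, write
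$$X^I=X_{i_1}\cdots X_{i_k},\qquad |\nabla^kf|^2=\sum_{|I|=k}|X^If|^2 .$$

**Theorem 1.** *For every Carnot group $G$ and every $k\ge1$ there is a constant $C=C(G,k)$ such that*
$$|\nabla^kP_tf|(g)\le C\,P_t(|\nabla^kf|)(g)\qquad\text{for all } f\in C_c^\infty(G),\ t>0,\ g\in G. \tag{1}$$

### Previous results

For $k=1$, the weaker inequality with $p$-th powers, $p>1$, is due to Driver and Melcher [DM] on the Heisenberg group and to Melcher [M] on Carnot groups. H.-Q. Li [L] proved (1) for $k=1$ on the Heisenberg group, and Bakry, Baudoin, Bonnefont and Chafaï [BBBC] gave simpler proofs. Eldredge [E] and Hu and Li [HL] treated H-type groups, and Zhang [Z1, Z2] treated further step-two groups. These proofs of (1) rest on sharp estimates for particular heat kernels.

The main theorem of Mao and Zhang [MZ, Theorem 1.5] is (1) for $k=1$ on step-two groups for which $e^{|g|^2/4}p_1(g)\,dg$ has a measure contraction property. Their Theorem 1.6 gives all $k$ under the further assumption $|\nabla^kp_1|\le C_k(1+|g|)^kp_1$. Their Theorem 1.7 is a Riemannian variant. They verify both assumptions on the free group $N_{3,2}$ using the sharp asymptotics of [LMZ].

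The most general first-order result I know is Theorem E of the recent preprint [LYD], a study of Li–Yau inequalities on Dirichlet spaces. It gives (1) for $k=1$ on every connected Lie group of polynomial growth.

### What is new

The main contribution is the proof, which consists of two elementary convolution lemmas and the heat equation. Beyond the Gaussian bounds, it uses:

- no Li–Yau inequality, curvature-dimension inequality or bound on $\nabla\log p_t$;
- no Poincaré or Cheeger inequality, and no chains of balls;
- no information on geodesics, the cut locus or the exponential map;
- no heat kernel asymptotics and no stochastic calculus.

The same proof handles all $k$. To my knowledge the unconditional statement for $k\ge2$ is new. The statement for $k=1$ is contained in [LYD], and Section 6 shows that our argument also recovers Theorem E in full. I have seen only excerpts of [LYD], including the statement of that theorem. I therefore cannot compare the two proofs line by line, and they may have ideas in common.

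**The idea.** The upper and lower Gaussian bounds have different exponents, so they compare a derivative of $p_t$ only with $p_{Kt}$ for a large constant $K$. Applied instead to a few factors of $p_t=p_{t/n}*\dots*p_{t/n}$, they cost only an extra time $O(1/n)$. This is Lemma 2. Lemma 3 shows that an extra time of order $(1+|g|)^{-2}$ is harmless at the point $g$. Using about $|g|^2$ steps is familiar from the classical chaining proof of Gaussian lower bounds.

## 2. Standard facts

Constants $C,c>0$ may depend on $G$ and on the orders of the derivatives and polynomial weights involved. They never depend on points, times or test functions.

Haar measure on $G$ is bi-invariant. With $(u*v)(g)=\int u(y)v(y^{-1}g)\,dy$, the heat kernel is smooth and positive, has integral one, and satisfies
$$p_s*p_t=p_{s+t},\qquad \partial_tp_t=\Delta p_t,\qquad p_t(g^{-1})=p_t(g),\qquad p_{\lambda^2t}(\delta_\lambda g)=\lambda^{-Q}p_t(g).$$
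Moreover $P_tf(g)=\int f(gy)p_t(y)\,dy$.

Let $\hat X_if(g)=\frac{d}{d\tau}f(e^{\tau X_i}g)|_{\tau=0}$ be the right-invariant fields, and put $\hat X^I=\hat X_{i_1}\cdots\hat X_{i_k}$. Left-invariant and right-invariant fields are formally skew-adjoint. Each $\hat X_i$ commutes with each $X_j$, and
$$\hat X_i(u*v)=(\hat X_iu)*v,\qquad X_j(u*v)=u*(X_jv).$$

We quote the classical Gaussian bounds [VSC, Theorems IV.4.2 and IV.4.3]. There is $b\ge1$ such that, for all $s>0$, $g\in G$ and all words $J$, possibly empty,
$$|X^Jp_s(g)|\le C_J\,s^{-(Q+|J|)/2}e^{-|g|^2/(5s)},\qquad p_s(g)\ge c\,s^{-Q/2}e^{-b|g|^2/s}. \tag{2}$$
The upper bound also holds for $\hat X^Jp_s(g)=(-1)^{|J|}(X^Jp_s)(g^{-1})$.

Fix $\varepsilon=1/(6b)$. For every $N\ge0$, (2) gives
$$\Big(1+\frac{|g|}{\sqrt s}\Big)^N\big(|X^Jp_s|+|\hat X^Jp_s|\big)(g)\le C\,s^{-|J|/2}\Big(\frac\sigma s\Big)^{Q/2}p_\sigma(g)\qquad\text{if }0<s\le\varepsilon\sigma. \tag{3}$$
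Indeed, the left side is at most $Cs^{-(Q+|J|)/2}e^{-|g|^2/(6s)}$, and $1/(6s)\ge b/\sigma$.

## 3. Two convolution lemmas

**Lemma 2.** *Let $I,J$ be words and $m=|I|+|J|$. For $\varepsilon\le t\le1$, $0<r\le2$ and $g\in G$,*
$$(1+|g|)\,|\hat X^IX^Jp_t(g)|\le C\,r^{-(m+1)/2}\,p_{t+r}(g).$$

*Proof.* Put $n=\lceil 3/(\varepsilon r)\rceil\ge9$ and $s=t/n$. Then
$$\varepsilon^2r/6\le s\le\varepsilon r/3,\qquad n\sqrt s=\sqrt{nt}\ge1.$$
We have $\hat X^IX^Jp_t=\phi_1*\dots*\phi_n$, where $\phi_1=\hat X^Ip_s$, $\phi_n=X^Jp_s$, and all other factors equal $p_s$.

Let $w(y)=1+|y|/\sqrt s$. If $g=y_1\cdots y_n$, the triangle inequality gives $1+|g|\le\sqrt s\sum_iw(y_i)$. Hence
$$(1+|g|)\,|\hat X^IX^Jp_t(g)|\le\sqrt s\,\sum_{i=1}^n\big(|\phi_1|*\dots*(w|\phi_i|)*\dots*|\phi_n|\big)(g).$$

In the $i$-th convolution, choose three distinct positions that include $1$, $i$ and $n$. Bound the factors in these positions by (3) with $\sigma=s+r/3$, noting that $s\le\varepsilon\sigma$ and $\sigma/s\le C$. The other $n-3$ factors are exactly $p_s$. The times now add up to $t+r$, so this convolution is at most $Cs^{-m/2}p_{t+r}(g)$.

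Summing over $i$ proves the lemma, since
$$n\sqrt s\cdot s^{-m/2}\le s^{-(m+1)/2}\le Cr^{-(m+1)/2}.\qquad\square$$

**Lemma 3.** *For each $g\in G$ there is $h$ with $\frac19(1+|g|)^{-2}\le h\le1$ such that*
$$p_{1+h}(g)\le C\,p_1(g).$$

*Proof.* By dominated convergence, we can fix $L=L(G)$ so large that $\eta=\int(p_2-Lp_1)_+$ satisfies $2\eta^{1/4}\le e^{-b-1}$.

Put $n=4+\lceil|g|^2\rceil$ and $h=1/(2n-1)$. Then $h$ lies in the stated range and $2nh=1+h$. Split
$$p_{2h}=u+v,\qquad u=\min(p_{2h},Lp_h),\qquad v=(p_{2h}-Lp_h)_+ .$$
We have $\|u\|_1\le1$ and, by scaling, $\|v\|_1=\eta$. Expand $p_{1+h}=(u+v)^{*n}$ into $2^n$ nonnegative convolution products.

*Products with at least $n/2$ factors $u$.* The products that have $u$ in position $i$ add up to
$$p_{2h}^{*(i-1)}*u*p_{2h}^{*(n-i)}\le L\,p_{(2n-1)h}=Lp_1.$$
Summing over $i$ counts each product as many times as it contains $u$. So the products with at least $n/2$ factors $u$ add up to at most $2Lp_1$.

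*The other products.* Each has at least $n/2-1\ge n/4$ factors $v$ in its first $n-1$ positions. Estimate the first $n-1$ factors in $L^1$, and the last by $\|p_{2h}\|_\infty\le Cn^{Q/2}$. These products add up to at most
$$C\,2^n\eta^{n/4}n^{Q/2}\le C\,n^{Q/2}e^{-n}e^{-bn}\le Ce^{-b|g|^2}\le Cp_1(g).\qquad\square$$

## 4. Proof of Theorem 1

By left translation and dilation, it suffices to prove (1) for $g=e$ and $t=1$. Fix $I$ with $|I|=k$. Differentiating under the integral and integrating by parts gives
$$X^IP_1f(e)=\int(\hat X_{i_k}\cdots\hat X_{i_1}f)\,p_1=(-1)^k\int f\,\hat X^Ip_1 .$$
We shall find smooth functions $W_J$ such that
$$\hat X^Ip_1=\sum_{|J|=k}X^JW_J,\qquad |W_J|\le Cp_1. \tag{4}$$
Since $f$ has compact support, another integration by parts then gives
$$|X^IP_1f(e)|=\Big|\sum_{|J|=k}\int(X^Jf)\,W_J\Big|\le C\int|\nabla^kf|\,p_1 ,$$
and summing over $I$ proves (1).

**Step 1: times between $\varepsilon$ and $1$.** For every word $K$ of length $k$,
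$$\int_\varepsilon^1(1-t)^{k-1}\,|\hat X^IX^Kp_t(g)|\,dt\le Cp_1(g). \tag{5}$$
To see this, fix $g$, take $h$ from Lemma 3, and apply Lemma 2 with $m=2k$ and $r=1+h-t$. Since $1-t\le r$, the integral is at most
$$C\,\frac{p_{1+h}(g)}{1+|g|}\int_h^\infty r^{-3/2}\,dr=\frac{2C\,p_{1+h}(g)}{(1+|g|)\sqrt h}\le C'p_1(g).$$

**Step 2: the time $\varepsilon$.** We express right derivatives through left derivatives, a device used in [DM, M, LP]. Let $\mathcal A$ be the set of finite sums $\sum_Kc_KX^K$, where the $c_K$ are polynomials in exponential coordinates. It is closed under composition. Polynomials are $O((1+|g|)^N)$ for some $N$, so (3) with $s=\varepsilon$ and $\sigma=1$ gives
$$|Dp_\varepsilon|\le C_D\,p_1\qquad\text{for every }D\in\mathcal A. \tag{6}$$

We claim that
$$\hat X^I=\sum_{|J|=k}X^JD_{IJ}\qquad\text{with }D_{IJ}\in\mathcal A. \tag{7}$$
Let $(Y_\alpha)$ be a basis of the left-invariant fields. Since $\mathrm{Ad}(g^{-1})$ is polynomial in $g$, we have $\hat X_i=\sum_\alpha c_{i\alpha}Y_\alpha$ with polynomial coefficients. Taking formal adjoints gives $\hat X_iu=\sum_\alpha Y_\alpha(c_{i\alpha}u)$. In step two, this is just $\hat X_iu=X_iu+\sum_j[X_i,X_j](x_ju)$.

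Each $Y_\alpha$ is a linear combination of nonempty words in the $X_j$, which proves (7) for $k=1$. The general case follows by induction, because
$$\hat X_iX^JD_{IJ}=X^J\hat X_iD_{IJ}=\sum_jX^JX_jD_{ij}D_{IJ}.$$

**Step 3: the heat equation.** For $k=1$, apply $\hat X_i$ to $p_1=p_\varepsilon+\int_\varepsilon^1\Delta p_t\,dt$. This gives
$$\hat X_ip_1=\sum_jX_j\Big(D_{ij}p_\varepsilon+\int_\varepsilon^1\hat X_iX_jp_t\,dt\Big).$$
By (5) and (6), each bracket is bounded in absolute value by $Cp_1$. This is (4), and it completes the proof of the main theorem of [MZ].

For general $k$, use Taylor's formula in time:
$$p_1=Dp_\varepsilon+\int_\varepsilon^1\frac{(1-t)^{k-1}}{(k-1)!}\,\Delta^kp_t\,dt,\qquad D=\sum_{l<k}\frac{(1-\varepsilon)^l}{l!}\Delta^l\in\mathcal A.$$
Apply $\hat X^I$. By (7), the first term becomes $\sum_JX^J(D_{IJ}Dp_\varepsilon)$, which has the form (4) by (6).

The operator $\Delta^k$ is a finite sum of words $X^JX^K$ with $|J|=|K|=k$. So the second term becomes a finite sum of terms
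$$X^J\int_\varepsilon^1\frac{(1-t)^{k-1}}{(k-1)!}\,\hat X^IX^Kp_t\,dt,$$
which have the form (4) by (5). This proves Theorem 1. $\square$

## 5. The remaining statements of Mao and Zhang

Theorem 1 contains Theorems 1.5 and 1.6 of [MZ], and it applies to $N_{3,2}$ with nothing to verify. Their derivative assumption and their Theorem 1.7 also hold unconditionally.

**Corollary 4.**

*(a) On every Carnot group, $|\nabla^kp_1(g)|\le C_k(1+|g|)^kp_1(g)$ for all $k\ge1$.*

*(b) Let $G$ have step two, and let $(T_\ell)$ be a basis of its second layer. Let $\nabla_R$ be the gradient formed by all the $X_j$ and $T_\ell$, and put $\Delta_R=\Delta+\sum_\ell T_\ell^2$. Then, for all $k\ge1$, $t>0$ and $f\in C_c^\infty(G)$,*
$$|\nabla_R^ke^{t\Delta_R}f|\le C_k\,e^{t\Delta_R}|\nabla_R^kf| .$$

*Proof.* (a) Take $h$ from Lemma 3, and apply Lemma 2 with $I$ empty, $|J|=k$, $t=1$ and $r=h$.

(b) We argue as in [Z2, MZ]. The $T_\ell$ are central, so $e^{t\Delta_R}=S_tP_t$, where $S_t$ is a Gaussian average of central translations. The operator $S_t$ preserves positivity and commutes with all left-invariant fields. Every word of length $k$ in the $X_j$ and $T_\ell$ can be written $X^IT^K$ with $|I|+|K|=k$. By Theorem 1, or trivially if $I$ is empty,
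$$|X^IT^KS_tP_tf|=|S_tX^IP_tT^Kf|\le C\,S_tP_t|\nabla^{|I|}T^Kf|\le C\,e^{t\Delta_R}|\nabla_R^kf|.\qquad\square$$

## 6. First order without dilations

This section is not needed for Theorem 1. It shows that the same argument gives [LYD, Theorem E].

**Theorem 5.** *Let $G$ be a connected Lie group of polynomial growth, and let $X_1,\dots,X_q$ be left-invariant fields generating its Lie algebra. Then (1) holds for $k=1$.*

*Proof.* The group is unimodular. Let $V(\rho)$ be the volume of a ball of radius $\rho$. By [SC] and [VSC, Chapter VIII], there are $A,Q,a,b>0$ such that $V(\lambda\rho)\le A\lambda^QV(\rho)$ for $\lambda\ge1$ and $\rho>0$, and such that, for all $s>0$,
$$p_s(g)+\sqrt s\,|\nabla p_s(g)|\le\frac{A\,e^{-a|g|^2/s}}{V(\sqrt s)},\qquad p_s(g)\ge\frac{e^{-b|g|^2/s}}{A\,V(\sqrt s)}. \tag{8}$$
Replacing every $X_j$ by $\sqrt t\,X_j$ preserves these constants. So it suffices to treat $t=1$ and $g=e$, with a constant depending only on $q,A,Q,a,b$.

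Take $\varepsilon=\min\{1/6,\,a/(4b)\}$. Then (3) holds for $|J|\le1$. Hence Lemma 2 holds for $|I|=|J|=1$, with the same proof.

In Lemma 3, take $L=A^2e^{bR^2}$ with $R\ge1$. By (8), $v$ vanishes on $\{|y|\le R\sqrt h\}$. Summing over dyadic annuli gives
$$\|v\|_1\le\eta:=A^2\sum_{j\ge0}(2^{j+1}R)^Qe^{-a4^jR^2/2},$$
which is as small as required when $R$ is large. Also $\|p_{2h}\|_\infty\le Cn^{Q/2}/V(1)$ and $p_1(g)\ge ce^{-bn}/V(1)$. The factors $V(1)$ cancel, and the rest of that proof is unchanged.

Thus (5) holds for $k=1$, and the heat equation gives, as in Step 3,
$$|X_iP_1f(e)|\le\Big|\int f\,\hat X_ip_\varepsilon\Big|+C\int|\nabla f|\,p_1 .$$

In place of Step 2 we use Varopoulos's translation argument for the Poincaré inequality. Since $\int\hat X_ip_\varepsilon=0$,
$$\int f\,\hat X_ip_\varepsilon=\iint\big(f(yz)-f(y)\big)\,(\hat X_ip_\varepsilon)(yz)\,p_\varepsilon(y)\,dy\,dz .$$
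Fix $z$ and a unit-speed shortest path $\gamma$ from $e$ to $z$. Then
$$|f(yz)-f(y)|\le\int_0^{|z|}|\nabla f|(y\gamma(\tau))\,d\tau .$$
The point $g=y\gamma(\tau)$ lies on a shortest path from $y$ to $yz$, so both $|g|$ and $|z|$ are at most $|y|+|yz|$. Hence $|g|^2+|z|^2\le4(|y|^2+|yz|^2)$. By (8) and the choice of $\varepsilon$,
$$|(\hat X_ip_\varepsilon)(yz)|\,p_\varepsilon(y)\le C\,p_1(g)\,p_1(z).$$
For fixed $z$ and $\tau$, the map $y\mapsto g$ preserves Haar measure. Therefore
$$\Big|\int f\,\hat X_ip_\varepsilon\Big|\le C\int|z|\,p_1(z)\,dz\int|\nabla f|\,p_1\le C\int|\nabla f|\,p_1 .\qquad\square$$
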